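\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\h}{{\cal H}}
\newcommand{\F}{\mathbf{F}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\title{The pairing of planar forests and the Tamari poset:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT Foissy proved that the infinitesimal Hopf algebra of planar forests has a
symmetric, non-degenerate Hopf pairing, whose values are given by the Tamari order.
We give a short, self-contained proof. The pairing is defined from the order, so that
symmetry and non-degeneracy are immediate. Its compatibility with the product and the
coproduct is then a single lemma on bracketings, proved by erasing letters and by
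sorting a word.\\

KEY-WORDS Planar forest, Hopf pairing, Tamari order, infinitesimal bialgebra.\\

AMS CLASSIFICATION 16T30, 05C05, 06A11

\tableofcontents

\section*{Introduction}

Planar rooted forests span an algebra $\h$, which Foissy made in \cite{Foissy} into an
infinitesimal Hopf algebra, in the sense of Loday and Ronco \cite{LR3}. The main result
of \cite{Foissy} (theorems 19, 31, 37 and corollary 39 there) is the following. The
grafting operator $B^+$ determines a unique Hopf pairing between $\h$ and $\h^{op,cop}$,
and this pairing is symmetric and non-degenerate. Forests form a poset isomorphic to the
Tamari poset, with a decreasing involution $m$. The pairing of two forests $F$ and $G$
is $1$ if $m(G)\leq F$ and $0$ otherwise, so the dual basis is given by the M\"obius
function.

In the original proof, the pairing comes from a universal property, applied to the graded
dual of $\h$. Its symmetry needs an induction, and its non-degeneracy an extremal argument
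on primitive elements. Three lemmas then identify the poset, and two more inductions
compare it with the pairing. Foissy later gave an analogue for plane posets and the weak
Bruhat order \cite{Foissy2}, but the involution used there does not preserve forests.

We go in the opposite direction, and take the formula in terms of the order as the
definition of the pairing (theorem \ref{main}). Any finite poset with a decreasing
involution gives in this way a symmetric, non-degenerate form. Only the Hopf property
needs an argument, and it reads
$$P/Q\leq G\quad\Longleftrightarrow\quad P\leq G'\mbox{ and }Q\leq G'',$$
where $P/Q$ is a grafting and $G'\otimes G''$ is the term of $\Delta(G)$ with the same
weights as $P\otimes Q$. Once forests are written as bracketings, each implication takes
a few lines (lemma \ref{key}). We use no universal property, no primitive element, no
permutation, and nothing about the Tamari order beyond its definition.

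The objects involved are classical. On binary trees, the coproduct below is dual to the
Loday-Ronco product \cite{LR1,AS}. The operation $/$ is taken from \cite{LR2}, where this
product is shown, through the weak order on permutations, to be a sum over a Tamari
interval; see also \cite{HNT}. Aguiar and Sottile \cite{AS} showed that M\"obius inversion
turns the coproduct into a deconcatenation, and their method is axiomatised in
\cite{BGLPV}. Lemma \ref{key} is the order-theoretic content of these results, and a
special case of it is asserted in the proof of \cite[theorem 37]{Foissy}. We therefore do
not claim its statement as new. Our contribution is to reduce Foissy's theorem to it, and
to prove it directly. None of the results just quoted is assumed.\\

The first section rewrites forests as bracketings, which identifies the poset. The second
one contains the coproduct and the lemma. The theorem is proved in the third section, where
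we also recover the description of the pairing by orders on vertices.\\

{\bf Notations.} The base field $K$ is arbitrary. For an assertion $A$, we put $[A]=1$ if
$A$ is true and $[A]=0$ if not. Statements of \cite{Foissy} are numbered as in its arXiv
version.

\section{Recalls on planar forests}

\subsection{Forests as bracketings}

Let $\F$ be the set of planar rooted forests and $\h$ the vector space with basis $\F$.
The product of $\h$ is concatenation, and its unit is the empty forest $1$. The
{\it weight} $|F|$ counts the vertices of $F$. We write $B^+(F)$ for the tree whose root
carries the trees of $F$, and we put $\bullet=B^+(1)$ and $\varepsilon(F)=[F=1]$. Maps
defined on $\F$ are extended linearly.

For $U,V\in\F$, let us put
$$U\vee V=B^+(U)V.$$
Each non-empty forest has exactly one expression of this form. Hence a forest of weight $n$
is, in exactly one way, a complete bracketing of $1\vee\ldots\vee 1$, with $n+1$ occurrences
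of $1$. We call these occurrences its {\it letters}, and number them $0,\ldots,n$ from left
to right. A bracketing is the same thing as a planar binary tree, and this identification
is the bijection $\eta$ of \cite{Foissy}.\\

{\bf Examples.} $\bullet=1\vee 1$, $\;\bullet\bullet=1\vee(1\vee 1)$, and
$B^+(\bullet)=(1\vee 1)\vee 1$. More generally, $\bullet F=1\vee F$ and $B^+(F)=F\vee 1$.\\

Since $1G=G$ and $(U\vee V)G=U\vee(VG)$, the product $FG$ is obtained by substituting $G$
for the last letter of $F$. Symmetrically, let $F/G$ be obtained by substituting $F$ for the
first letter of $G$. Let $m$ be the involution which reads a bracketing backwards: $m(1)=1$
and $m(U\vee V)=m(V)\vee m(U)$. It preserves the weight and exchanges first and last
letters, so:
\begin{equation}\label{mirror}
m(FG)=m(G)/m(F),\qquad m(B^+(F))=1\vee m(F).
\end{equation}

\subsection{The poset of forests}

\begin{defi}
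\textnormal{\begin{enumerate}
\item (See \cite[definition 25]{Foissy}.) An {\it admissible transformation} of a forest
takes a subtree of the form $B^+(B^+(X)Y)$, made of a vertex and all its descendants, and
puts in its place the two adjacent trees $B^+(X)B^+(Y)$. We write $F\leq G$ if a possibly
empty sequence of such transformations leads from $F$ to $G$.
\item A {\it rotation} of a bracketing replaces a subexpression $(X\vee Y)\vee Z$ by
$X\vee(Y\vee Z)$. The {\it Tamari order} is generated in the same way by rotations.
\end{enumerate}}
\end{defi}

The two kinds of transformations of \cite{Foissy} are the cases where the chosen vertex is
not, or is, a root. A transformation preserves the weight and strictly decreases the sum of
the heights of the vertices, so $\leq$ is a partial order.

\begin{prop}\label{tamari}
The order $\leq$ is the Tamari order. Moreover, $F\leq G$ if, and only if, $m(G)\leq m(F)$.
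\end{prop}

{\bf Proof.} We show by induction on the weight that admissible transformations and
rotations are the same moves. The forest $1$ has none. On $U\vee V=B^+(U)V$, a move of
either sort acts inside $U$, inside $V$, or at the first root. For both sorts, the last case
occurs exactly when $U=X\vee Y$ for some $X,Y$, and the result is
$B^+(X)B^+(Y)V=X\vee(Y\vee V)$. For the second assertion, a rotation read backwards is the
inverse of a rotation. $\Box$

\section{Splitting a forest}

\subsection{The infinitesimal coproduct}

For $0\leq i\leq j\leq|F|$, let $F_{[i,j]}$ be the forest of weight $j-i$ obtained by
erasing all the letters of $F$ except $i,\ldots,j$. Formally, each erased letter is replaced
by a new symbol $e$, with the rule $e\vee X=X\vee e=X$. For $F$ of weight $n$, we put:
$$\Delta(F)=\sum_{k=0}^n F_{[0,k]}\otimes F_{[k,n]}.$$

{\bf Example.} For $F=B^+(\bullet\bullet)=(1\vee(1\vee 1))\vee 1$,
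$$\Delta(F)=1\otimes F+\bullet\otimes B^+(\bullet)+{\bullet\bullet}\otimes\bullet+F\otimes 1.$$

\begin{prop}\label{coproduct}
The coproduct $\Delta$ is coassociative, with counit $\varepsilon$, and has an antipode $S$,
which preserves the weight. Moreover, $\Delta(1)=1\otimes 1$ and, for all $F,G\in\F$:
\begin{eqnarray}
\Delta(FG)&=&\Delta(F)(1\otimes G)+(F\otimes 1)\Delta(G)-F\otimes G,\label{inf}\\
\Delta(B^+(F))&=&(Id\otimes B^+)\circ\Delta(F)+B^+(F)\otimes 1.\label{cocycle}
\end{eqnarray}
\end{prop}

{\bf Proof.} Let $n=|F|$. Both iterated coproducts of $F$ are
$\sum_{i\leq j}F_{[0,i]}\otimes F_{[i,j]}\otimes F_{[j,n]}$, and the terms $k=0$ and $k=n$
show that $\varepsilon$ is a counit. In $FG$, the forest $G$ stands in place of the letter
$n$ of $F$. So the terms $k\leq n$ of $\Delta(FG)$ give $\Delta(F)(1\otimes G)$, the terms
$k\geq n$ give $(F\otimes 1)\Delta(G)$, and the term $k=n$, counted twice, is $F\otimes G$.
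In $\Delta(F\vee 1)$, the terms $k\leq n$ and the term $k=n+1$ give the two parts of
(\ref{cocycle}). Finally, let $u:x\mapsto\varepsilon(x)1$ be the unit of the convolution
product $\star$. The series $S=\sum_{r\geq 0}(u-Id)^{\star r}$ is finite on each forest, and
is the inverse of $Id$. $\Box$\\

{\bf Remark.} These relations determine $\Delta$ by induction on the weight, and they are
the ones which define the coproduct in \cite[theorem 9]{Foissy}. So $\h$ is the
infinitesimal Hopf algebra of that paper.

\subsection{Splitting, grafting and the partial order}

\begin{lemma}\label{key}
Let $P,Q,G$ be forests of weights $k$, $n-k$ and $n$. Then:
$$P/Q\leq G\quad\Longleftrightarrow\quad P\leq G_{[0,k]}\mbox{ and }Q\leq G_{[k,n]}.$$
\end{lemma}

{\bf Proof.} $\Longrightarrow$. When letters are erased, a rotation
$(X\vee Y)\vee Z\rightarrow X\vee(Y\vee Z)$ becomes an equality if one of $X,Y,Z$ disappears
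entirely, and remains a rotation otherwise. So each map $G\mapsto G_{[i,j]}$ is increasing.
It suffices to observe that $(P/Q)_{[0,k]}=P$ and $(P/Q)_{[k,n]}=Q$.\\

$\Longleftarrow$. A rotation of $P$ or of $Q$ is also a rotation of $P/Q$, so
$P/Q\leq G_{[0,k]}/G_{[k,n]}$. Let us show that $G_{[0,k]}/G_{[k,n]}\leq G$. Reading the
brackets of $G$ outwards from its letter $k$, we write $G=w(1)$, where $w$ is a word in the
operators
$$L_U:X\mapsto U\vee X,\qquad R_V:X\mapsto X\vee V\qquad(U,V\in\F).$$
Let $\lambda$ be the subword formed by the $L$'s and $\rho$ the subword formed by the $R$'s.
The $L$'s bring the letters before $k$ and the $R$'s bring the letters after $k$, so:
$$G_{[0,k]}=\lambda(1),\qquad G_{[k,n]}=\rho(1),\qquad G_{[0,k]}/G_{[k,n]}=\rho\lambda(1).$$
As $w$ is a shuffle of $\rho$ and $\lambda$, it is reached from $\rho\lambda$ by exchanges
$R_VL_U\rightarrow L_UR_V$ of adjacent operators. Each exchange is a rotation
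$(U\vee X)\vee V\rightarrow U\vee(X\vee V)$. Hence $\rho\lambda(1)\leq w(1)=G$. $\Box$

\section{The pairing and applications}

\subsection{Construction from the partial order}

Let $\gamma:\h\longrightarrow\h$ send $\bullet F$ to $F$ for all $F\in\F$, and send every
other forest to $0$. Let $\mu$ be the M\"obius function of $\F$, so that
$\sum_{X\leq G\leq Y}\mu(G,Y)=[X=Y]$ for all $X,Y\in\F$. A pairing on $\h$ is extended to
$\h\otimes\h$ factor by factor.

\begin{theo}[Foissy]\label{main}
Exactly one bilinear form on $\h$ satisfies, for all $x,y,z\in\h$:
\begin{enumerate}
\item $\langle 1,x\rangle=\varepsilon(x)$.
\item $\langle xy,z\rangle=\langle y\otimes x,\Delta(z)\rangle$.
\item $\langle B^+(x),y\rangle=\langle x,\gamma(y)\rangle$.
\end{enumerate}
It has the following properties:
\begin{enumerate}
\setcounter{enumi}{3}
\item For all $F,G\in\F$, $\langle F,G\rangle$ is $1$ if $m(G)\leq F$, and $0$ otherwise.
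\item It is symmetric, and forests of different weights are orthogonal.
\item It is non-degenerate, and the basis dual to $\F$ is given by
$$f_F=\sum_{G\leq m(F)}\mu(G,m(F))\,G.$$
\item The antipode is self-adjoint: $\langle S(x),y\rangle=\langle x,S(y)\rangle$.
\end{enumerate}
\end{theo}

{\bf Proof.} A non-empty forest is either a product of two forests of smaller weight, or
the image under $B^+$ of a forest of smaller weight. So at most one form satisfies 1--3.
We define:
$$\langle F,G\rangle=[m(F)\leq G].$$
By proposition \ref{tamari}, this is also $[m(G)\leq F]$. As comparable forests have the
same weight, we obtain 1, 4 and 5.\\

{\it Point 2.} Let $F_1,F_2,G\in\F$, with $k=|F_2|$ and $n=|G|$. Both sides vanish unless
$|F_1|=n-k$. In that case, by (\ref{mirror}) and lemma \ref{key}:
\begin{eqnarray*}
\langle F_1F_2,G\rangle&=&[m(F_2)/m(F_1)\leq G]\\
&=&[m(F_2)\leq G_{[0,k]}]\;[m(F_1)\leq G_{[k,n]}]\\
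&=&\langle F_2\otimes F_1,\Delta(G)\rangle.
\end{eqnarray*}

{\it Point 3.} By (\ref{mirror}), $\langle B^+(F),G\rangle=[1\vee m(F)\leq G]$. The
rotations of $1\vee X$ are exactly those of $X$. So this number is $[m(F)\leq H]$ if
$G=1\vee H=\bullet H$, and $0$ if $G$ is not of this form. In both cases it is
$\langle F,\gamma(G)\rangle$.\\

{\it Point 6.} For all $F,H\in\F$:
$$\langle H,f_F\rangle=\sum_{m(H)\leq G\leq m(F)}\mu(G,m(F))=[H=F].$$
As there are finitely many forests of each weight, this proves both assertions.\\

{\it Point 7.} By 5 and 6, $S$ has an adjoint $S^*$, defined weight by weight. We write
$\Delta(x)=x^{(1)}\otimes x^{(2)}$. Using 2 twice, together with the symmetry:
$$\langle S^*(x^{(1)})x^{(2)},y\rangle
=\langle x^{(2)},y^{(1)}\rangle\langle x^{(1)},S(y^{(2)})\rangle
=\langle x,y^{(1)}S(y^{(2)})\rangle=\varepsilon(x)\varepsilon(y).$$
By non-degeneracy, $S^*\star Id=u$, so $S^*=S$. $\Box$\\

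{\bf Remark.} The coproduct can be read on the order too. Applying $m$ to lemma \ref{key},
we get that $G\leq PQ$ if, and only if, $G_{[0,k]}\leq P$ and $G_{[k,n]}\leq Q$. So
$P\otimes Q$ is a term of $\Delta(G)$ exactly when $P/Q\leq G\leq PQ$. Dually, we recover
the interval formula of \cite{LR2}:
$$f_Qf_P=\sum_{P/Q\leq G\leq PQ}f_G.$$

\subsection{Description by orders on vertices}

The proof of the main theorem is complete. We now deduce \cite[theorem 24]{Foissy} from it.
The criterion obtained is close to the comparison of binary trees by their initial and final
forests in \cite{CP}.

For two vertices of a forest, $x\leq_{high}y$ means that $y$ is $x$ or a descendant of $x$.
Two distinct vertices are {\it related} if they are comparable for this order. We list the
vertices $s_1,\ldots,s_n$ in postorder: in $B^+(U)V$, first come those of $U$, then the root
of $B^+(U)$, then those of $V$. We write $s_i\geq_{h,l}s_j$ if $i\leq j$, and
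$x\geq_{left}y$ if $x\geq_{h,l}y$ and $x,y$ are not related. These are the three orders of
\cite{Foissy}.

\begin{cor}
For all $F,G\in\F$, $\langle F,G\rangle$ is the number of bijections $\sigma$ from the
vertices of $F$ to those of $G$ such that both $\tau=\sigma$ and $\tau=\sigma^{-1}$ satisfy,
for all vertices $x,y$:
$$x\leq_{high}y\;\Longrightarrow\;\tau(x)\geq_{left}\tau(y),\qquad
x\leq_{left}y\;\Longrightarrow\;\tau(x)\geq_{h,l}\tau(y).$$
\end{cor}

{\bf Proof.} Let $n=|G|$. First, $G_{[0,k]}$ and $G_{[k,n]}$ are the subforests of $G$
induced on $s_1,\ldots,s_k$ and on $s_{k+1},\ldots,s_n$. Indeed, both ways of splitting
$G=U\vee V$ obey the same recursion: they give $(U',U''\vee V)$ if $k\leq|U|$, where
$(U',U'')$ is the splitting of $U$ at $k$, and $(U\vee V',V'')$ if $k>|U|$, where $(V',V'')$
is the splitting of $V$ at $k-|U|-1$.

Let $c(F,G)$ be the number of bijections in the statement. The conditions say that $\sigma$
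reverses the postorder and sends no related pair to a related pair. So there is a single
candidate if $|F|=n$, and none otherwise. We check points 1--3 of theorem \ref{main} for $c$;
we may assume that the weights agree, and point 1 is clear. A related pair of $F_1F_2$ lies
in $F_1$ or in $F_2$, and $\sigma$ sends $F_2$ onto the first $k=|F_2|$ vertices of $G$. So
$c(F_1F_2,G)=c(F_2,G_{[0,k]})\,c(F_1,G_{[k,n]})$, which is point 2. The root of $B^+(F)$ is
related to all the other vertices, so its image $s_1$ must be isolated, that is to say
$G=\bullet H$ for some $H$. The remaining conditions are those for $(F,H)$, which is point 3.
By uniqueness, $c=\langle-,-\rangle$. $\Box$

\end{document}
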